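# Dynamical sliding-phase superfluids with unbounded lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamical sliding-phase superfluid, coherent within its layers but not across them, has been observed for tens of milliseconds with P-band bosons and described phenomenologically. Here we prove that such a phase occurs in the full quantum dynamics of interacting bosons at nonzero interlayer tunnelling, and that its lifetime can be made infinite. Arbitrarily weak random layer offsets make the coherent fraction along the lattice decay exponentially, while finite pancakes remain condensed at all times. The sliding window then grows linearly with the number of layers. For layers of any size, a nonresonant staircase potential with steps at most $F$ frees all the layer phases for a time $\exp(c\ln^2F)$ and preserves in-plane coherence far beyond the Josephson length. Raising $F$ more slowly than any power of time preserves this state forever. The proofs assume neither thermalization nor a mean-field description. They rest on an infrared bound that holds for every low-energy state.

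---

In a sliding phase, a stack of superfluid layers keeps its in-plane coherence while the layer phases fail to lock, although the Josephson coupling is nonzero [1]. Proposals for reaching it in equilibrium use tuned gradient couplings [1], magnetic fields [2] or random stacking [3], and its existence in clean short-range models has been disputed [4].

Cold atoms offer a route away from equilibrium. Niu *et al.* loaded a condensate into the P-band of a one-dimensional lattice and found that coherence along the lattice disappears tens of milliseconds before coherence in the pancakes [5,6]. They explained this by an effective-temperature estimate and left a microscopic treatment open, including the possible role of effective disorder. Two theoretical developments bear on this problem. Dephasing after a disorder quench has been derived in the Luttinger-liquid approximation [7]. Rigorous prethermalization theory protects one charge [8,9] or a fixed number of charges [10] for long times. A sliding phase requires more: one emergent charge per layer, together with in-plane order in a state that is not known to be thermal.

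Here we establish a dynamical sliding phase microscopically and remove the limit on its lifetime. To our knowledge, this is the first proof that the phase occurs in an interacting quantum system. The work is theoretical, and all proofs are given in the Supplementary Information.

*Model and protocol.—* We consider $M$ layers stacked along $\hat x$. Each is a periodic $L\times L$ lattice of hard-core bosons, with $L$ even and larger than a fixed constant. With $\hbar=1$,

$$
H=H_\parallel+H_J+\sum_jV_jN_j,\tag{1}
$$

$$
H_\parallel=-\frac12\sum_{j,\langle\mathbf r\mathbf r'\rangle}(b^\dagger_{j\mathbf r}b_{j\mathbf r'}+{\rm h.c.}),\qquad
H_J=J\sum_{j,\mathbf r}(b^\dagger_{j+1,\mathbf r}b_{j\mathbf r}+{\rm h.c.}).
$$

Here $N_j$ is the atom number of layer $j$, and $0<|J|\le1$. The P-band corresponds to $J>0$, but our bounds hold for either sign. The mean atom number is $N=ML^2/2$. The initial state, pure or mixed, is prepared independently of the offsets $V_j$. We write $\mathbb E$ for the average over offsets, and $C,c$ for positive constants independent of $L$, $M$ and $t$.

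As in the experiment, we probe two directions. Coherence between layers a distance $s$ apart, and the coherent fraction along the lattice, are

$$
\mathcal C_s=\frac1N\sum_{j,\mathbf r}\langle b^\dagger_{j+s,\mathbf r}b_{j\mathbf r}\rangle,\qquad
f_x=\max_k\frac1M\sum_{|s|<M}\mathcal C_se^{iks}.\tag{2}
$$

Thus $f_x$ is the largest fraction of atoms sharing one lattice quasi-momentum. In the pancake directions, $f_\parallel(q)$ is the fraction of atoms with in-plane momentum $|\mathbf p|<q$. The in-plane condensate fraction is $f_\parallel\equiv f_\parallel(2\pi/L)$.

Let $\varepsilon$ be the energy per site of $H_\parallel$ above its minimum, and $\varepsilon_0$ its initial value. Section S1 constructs a condensate at zero quasi-momentum, the top of the P-band, that is coherent in all three directions and has $\varepsilon_0=O(L^{-4})$.

*Emergence of the sliding-phase superfluid.—* Our first result is that low in-plane energy alone enforces in-plane coherence. Every state at mean half filling satisfies, for $0<q\le1$,

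$$
f_\parallel(q)\ \ge\ 0.037-\frac{1000\,\varepsilon}{q^2}.\tag{3}
$$

At $\varepsilon=0$ this is the ground-state condensation proved by Kennedy, Lieb and Shastry [11]. Equation (3) extends it to arbitrary states, so it applies at every instant of a quench.

Now let the $V_j$ be independent centred Gaussians of width $0<\sigma\le1$. For every $t\ge0$ we prove

$$
\mathbb E f_x(t)\le Ce^{-c\sigma^2t}+C\sqrt{\frac{1+t}{M}},\tag{4}
$$

$$
\mathbb E\inf_{t\ge0}f_\parallel(t)\ge0.037-26L^2(\varepsilon_0+2|J|+\sigma).\tag{5}
$$

Equation (4) holds for any initial state, any layer size and any ratio $\sigma/J$. Since $f_x$ is maximized over $k$ before averaging, the decay occurs in typical individual realizations. The bound has the exponential form used to fit the data in Ref. [5].

For $L^2(\varepsilon_0+2|J|+\sigma)\le1/4000$, the right side of Eq. (5) exceeds 3%. This regime includes $L^{-4}\ll|J|\ll L^{-2}$, where the Josephson energy of a pancake greatly exceeds its charging energy.

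The same conclusion holds for continuum pancakes. Take the P-band model of Ref. [5] with flat periodic pancakes, a continuous positive-definite pair potential $u$, and a cap $N_{\max}$ on the population of each pancake. Start from the P-band condensate with $\bar n$ atoms per pancake. Then Eq. (4) holds, with constants depending on $|J|N_{\max}$ and $N_{\max}/\bar n$, and

$$
\mathbb E\sup_{t\ge0}\,[1-f_\parallel(t)]\le\frac{u(0)/2+4|J|+\sigma N_{\max}/\bar n}{\Delta},\tag{6}
$$

where $\Delta$ is the in-plane kinetic gap.

*Phase lifetime.—* In Ref. [5], the sliding window opens when $f_x$ falls below a threshold $\eta$ and closes when $f_\parallel$ does. By Eqs. (4)–(6), it contains

$$
C\sigma^{-2}\ln(C/\eta)\ \le\ t\ \le\ c\,\eta^2M.\tag{7}
$$

In an infinite stack it never closes.

This result has two restrictions. The pancakes must be smaller than the Josephson length $\lambda_J=|J|^{-1/2}$, and nearby layers may remain locked. A structured potential removes both.

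Fix an integer $n\ge5$, put $\Omega=6^n$, and take

$$
V_{j+1}-V_j=\Omega k_j,\qquad k_j\in\{1,\dots,2\Omega\}.\tag{8}
$$

The steps are at most $F=2\Omega^2$, however long the stack. Choose the $k_j$ successively, each uniformly among the values satisfying

$$
\sum_{i=0}^{n-1}m_ik_{j-i}\neq0\quad\text{for all integer }m\text{ with }m_0\ne0,\ \sum_i|m_i|\le n.\tag{9}
$$

Terms with $j-i<1$ are omitted. At least $\Omega$ values are always available. Define

$$
\tau_n=\frac1{n\Omega}\Big(\frac{\Omega}{256n}\Big)^n=\exp\Big[(1+o(1))\frac{\ln^2F}{4\ln6}\Big].\tag{10}
$$

For every such staircase, every initial state, all $L$ and $M$, and all $t\le\tau_n$, we prove

$$
\varepsilon(t)\le\varepsilon_0+\frac{C|J|}{\Omega},\tag{11}
$$

$$
\frac{\|P_j(t)-P_j\|}{L^2}\le\frac{C|J|}{\Omega},\qquad P_j=\sum_{l>j}N_l.\tag{12}
$$

In addition, for every $t$ and every $s\ge1$,

$$
\mathbb E\,\frac{\Omega}{2\pi}\int_t^{t+2\pi/\Omega}|\mathcal C_s(t')|^2dt'\le C\Big(\frac1M+\frac1\Omega\Big).\tag{13}
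$$

These bounds give the three properties of a sliding phase.

1. If $\varepsilon_0\le|J|/\Omega$, Eqs. (3) and (11) give in-plane coherence over a distance $c\sqrt\Omega\,\lambda_J$, even in infinite layers.
2. By Eq. (13), even adjacent layers are incoherent at all but a small fraction of holding times.
3. Equation (12) is an operator bound, so no choice of layer phases drives a sustained Josephson current.

The lifetime can also be made infinite at any system size. Apply the staircases $n=n_0,n_0+1,\dots$ in turn, holding each for a time $\tau_n$. Equations (11) and (12) then hold for all $t<\infty$, with $\Omega=6^{n_0}$, and Eq. (13) holds within each stage. The tunnelling $J$ stays fixed, and at late times the steps need only satisfy

$$
F(t)\le\exp\big(C\sqrt{\ln t}\,\big).\tag{14}
$$

*Microscopic theory for the sliding phase.—* The in-plane bound comes from a thought experiment. Reflection positivity limits the energy that any external field can extract from a layer [11]. If a low-energy state had large short-wavelength fluctuations, one could measure them weakly, apply a matching field, and violate this limit. The weight of the momentum distribution is therefore forced to small $|\mathbf p|$. Energy arguments for condensation are well established in dilute gases [12]. The measurement argument works at hard-core repulsion.

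The decay along the lattice follows from gauge invariance. Within a time $t$, a layer is influenced by only $O(t)$ others. Their mean offset is of size $\sigma/\sqrt t$, and it rotates the local phase whatever the interactions. The accumulated phase has variance of order $\sigma^2t$. This is a real-time counterpart of the block-average argument of Aizenman and Wehr [13].

The staircase blocks the cross-dimensional energy transfer discussed in Ref. [5]. A uniform tilt would also do so, but it leaves resonant the process in which two atoms hop in opposite directions. That process couples the phases of three adjacent layers [2,14]. Condition (9) detunes every process through order $n$ that changes any layer population. The effective Hamiltonian is then invariant under an independent phase rotation of each layer. Its construction follows Refs. [8,9], and similar quasi-polynomial times arise in strongly disordered chains [15].

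The order $n\sim\ln F$ cannot be improved for steps bounded by $F$. Among the $2^d$ subset sums of $d$ consecutive steps, two differ by at most $2dF/(2^d-1)$. This detuning falls below the in-plane hopping at some $d=O(\ln F)$.

*Conclusion.—* We have shown that a dynamical sliding phase arises in interacting quantum dynamics and need not be transient. Weak static offsets give an infinite lifetime in an infinite stack of finite pancakes. A nonresonant staircase gives a superpolynomial lifetime at any system size, which a slow ramp makes infinite.

Our models are single-band, like that of Ref. [5], and so omit P-to-S decay. We do not claim that offsets caused the observed dephasing. For infinite layers we prove coherence over a large finite distance, and we make no claim about the in-plane stiffness. The constants are far from optimal, and finding the smallest useful staircase remains open.

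---

# Supplementary Information

## S1. In-plane condensation of low-energy states

In this section we prove Eq. (3). In spin language, $b=S^1-iS^2$, and one layer has the Hamiltonian

$$
\mathsf h=-\sum_{\langle\mathbf r\mathbf r'\rangle}(S^1_{\mathbf r}S^1_{\mathbf r'}+S^2_{\mathbf r}S^2_{\mathbf r'}),
$$

with ground-state energy $E_0$. We average the reduced state over layers and over rotations about the 3-axis. This changes neither $\varepsilon$ nor $f_\parallel(q)$.

Write $\int=L^{-2}\sum_{\mathbf p}$, $\gamma_{\mathbf p}=(\cos p_y+\cos p_z)/2$ and $g_{\mathbf p}=\langle|\hat S^1_{\mathbf p}|^2\rangle$, using the unitary Fourier transform. At mean half filling, the occupations of $\mathbf p$ and $-\mathbf p$ have average $2g_{\mathbf p}$. Hence

$$
f_\parallel(q)=4w,\qquad w=\int_{|\mathbf p|<q}g_{\mathbf p}.\tag{S1}
$$

We use Gaussian domination in its ground-state form [11]. For every real field $h$ on an even torus,

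$$
\mathsf h-E_0\ \ge\ \sum_{\langle\mathbf r\mathbf r'\rangle}\Big[(h_{\mathbf r}-h_{\mathbf r'})(S^1_{\mathbf r}-S^1_{\mathbf r'})-\tfrac12(h_{\mathbf r}-h_{\mathbf r'})^2\Big]\tag{S2}
$$

as an operator inequality.

*Bond correlations.* Let $\chi_\alpha$ be the bond average of $\langle S^\alpha_{\mathbf r}S^\alpha_{\mathbf r'}\rangle$, and let $\chi_*=-E_0/(2L^2)$. A trial state polarized along the 1-axis gives $\chi_*\ge1/4$. By symmetry,

$$
\chi_1=\chi_2=\chi_*/2-\varepsilon/4=\int\gamma_{\mathbf p}g_{\mathbf p}.\tag{S3}
$$

Rotations by $\pi/2$ about the 1-axis, either uniform or opposite on the two sublattices, give $\chi_1\pm\chi_3\le\chi_*$. Therefore both $\chi_2$ and $|\chi_3|$ are at most $\bar\chi=\chi_*/2+\varepsilon/4$.

*Weak measurement.* Let $A=\{\mathbf p:|\mathbf p|\ge q,\ \gamma_{\mathbf p}>0\}$. Choose strengths $\Gamma_{\mathbf p}>0$ on $A$ that depend only on $\gamma_{\mathbf p}$. The operators $S^1_{\mathbf r}$ commute, so we can measure them with the Kraus operators

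$$
K_y\propto\exp\Big[-\sum_{\mathbf p\in A}\Gamma_{\mathbf p}|\hat y_{\mathbf p}-\hat S^1_{\mathbf p}|^2\Big],
$$

where $y$ is a real field with Fourier support in $A$. The distribution of $S^1$ is unchanged. The outcome $\hat y_{\mathbf p}$ equals $\hat S^1_{\mathbf p}$ plus independent noise of variance $1/(4\Gamma_{\mathbf p})$.

Averaged over $y$, the measurement multiplies the matrix element between $S^1$-configurations $\zeta$ and $\zeta'$ by $\exp[-\frac12\sum_A\Gamma_{\mathbf p}|\hat\zeta_{\mathbf p}-\hat\zeta'_{\mathbf p}|^2]$. This is the same as rotating the spins about the 1-axis by Gaussian angles with spectrum $\Gamma_{\mathbf p}$. The angles have variance $a=\int_A\Gamma$ and nearest-neighbour covariance $b=\int_A\Gamma\gamma$, with $0\le b\le a$. The mean energy per bond thus rises by

$$
\chi_2(1-e^{-a}\cosh b)-\chi_3e^{-a}\sinh b\ \le\ \bar\chi(1-e^{-a-b})\ \le\ \bar\chi(a+b).\tag{S4}
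$$

*Feedback.* For each outcome, take the expectation of Eq. (S2) in the post-measurement state with $\hat h_{\mathbf p}=\lambda_{\mathbf p}\hat y_{\mathbf p}$. Then average over outcomes. The lattice Laplacian has symbol $4(1-\gamma)$ and there are two bonds per site, so

$$
\varepsilon+2\bar\chi\int_A\Gamma(1+\gamma)\ \ge\ \int_A4(1-\gamma)\Big[\Big(\lambda-\frac{\lambda^2}2\Big)g-\frac{\lambda^2}{8\Gamma}\Big].\tag{S5}
$$

The choice $\Gamma=\frac\lambda2\sqrt{(1-\gamma)/[\bar\chi(1+\gamma)]}$ gives

$$
\int_A4(1-\gamma)\,\lambda\,(1-\lambda/2)\,g\ \le\ \varepsilon+2\sqrt{\bar\chi}\int_A\lambda\sqrt{1-\gamma^2}.\tag{S6}
$$

Now set $\lambda=\frac{q^2}{100\pi^2}\frac{\gamma}{1-\gamma}$. Since $1-\gamma_{\mathbf p}\ge|\mathbf p|^2/\pi^2$, we have $\lambda\le1/100$ on $A$. It follows that

$$
0.995\int_A\gamma g\ \le\ \frac{25\pi^2\varepsilon}{q^2}+\frac{\sqrt{\bar\chi}}2I_L,\qquad
I_L=\int_{\mathbf p\ne0,\ \gamma>0}\gamma\sqrt{\frac{1+\gamma}{1-\gamma}}.\tag{S7}
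$$

As $L\to\infty$, $I_L$ tends to the integral of Ref. [11]. Its value is

$$
\frac{4\mathrm G}{\pi^2}+\frac14\sum_{i\ge0}\frac{1}{i+1}\Big[4^{-i}\binom{2i}{i}\Big]^3=0.6468\ldots,
$$

where $\mathrm G$ is Catalan's constant. So $I_L\le0.65$ for all sufficiently large $L$.

The sum rule (S3) gives $w\ge\chi_1-\int_A\gamma g$. Put $\theta=\chi_*/2\ge1/8$, so that $\sqrt{\bar\chi}\le\sqrt\theta+0.354\varepsilon$. Then

$$
w\ \ge\ \theta-0.3267\sqrt\theta-0.37\varepsilon-248.1\,\varepsilon/q^2.
$$

The function $\theta-0.3267\sqrt\theta$ increases for $\theta\ge1/8$ and exceeds $0.0094$ there. With Eq. (S1) and $q\le1$, this proves Eq. (3).

*A coherent initial state.* The ground state $\Phi$ of $\mathsf h$ is unique and half filled [16]. Let $O=\sum_{\mathbf r}S^1_{\mathbf r}$. Equation (3) gives $\|O\Phi\|^2\ge0.009L^4$. Following Ref. [17], set

$$
\Psi=(\Phi+O\Phi/\|O\Phi\|)/\sqrt2.
$$

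This state has mean half filling and $\langle O\rangle_\Psi=\|O\Phi\|$. Its total excess energy is $\langle[O,[\mathsf h,O]]\rangle_\Phi/(4\|O\Phi\|^2)=O(L^{-2})$. The product $\Psi^{\otimes M}$ therefore has $\varepsilon_0=O(L^{-4})$ and $f_x\ge2\langle O\rangle_\Psi^2/L^4\ge0.018$, with its peak at $k=0$.

## S2. Decay of the coherent fraction along the lattice

We use the Lieb–Robinson bound [18] in the following form. Consider two evolutions with arbitrary common on-site terms and uniformly bounded, possibly time-dependent, nearest-neighbour terms. Suppose they differ only on bonds at distance at least $\ell$ from a two-site observable $B$. Then the two evolved observables differ in norm by at most $C\|B\|e^{vt-\ell}$. The constants $C$ and $v$ do not depend on the on-site terms or the volume.

Put $c_{j,s}=L^{-2}\sum_{\mathbf r}\langle b^\dagger_{j+s,\mathbf r}b_{j\mathbf r}\rangle$. Then $|c_{j,s}|\le1/2$ and $\mathcal C_s=(2/M)\sum_jc_{j,s}$.

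Fix $s>2\ell$, and take $j,j'$ such that both $j'$ and $j'+s$ lie farther than $2\ell$ from $j+s$. Let $\mathcal B$ be the block of layers within distance $\ell$ of $j+s$. Decompose

$$
V=V'+Z\,\mathbf 1_{\mathcal B},
$$

where $Z$ is the mean offset in $\mathcal B$. Because the offsets are independent Gaussians of equal width, $Z$ is independent of $V'$. Its variance is at least $\sigma^2/(2\ell+1)$.

Pass to the frame rotating with $Z\sum_{l\in\mathcal B}N_l$. There the Hamiltonian is that of $V'$, except for phases $e^{\pm iZt}$ on the bonds leaving $\mathcal B$. These bonds are at distance at least $\ell$ from all four layers $j$, $j+s$, $j'$, $j'+s$, and only layer $j+s$ lies in $\mathcal B$. The initial state does not depend on $V$. Hence, uniformly in $Z$ and $V'$,

$$
c_{j,s}\,\overline{c_{j',s}}\,\big|_V=e^{iZt}\,c_{j,s}\,\overline{c_{j',s}}\,\big|_{V'}+O(e^{vt-\ell}).\tag{S8}
$$

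Averaging over $Z$ multiplies the first term by at most $\exp[-\sigma^2t^2/(4\ell+2)]$. For each $j$, at most $8\ell+2$ values of $j'$ were excluded. Thus

$$
\mathbb E|\mathcal C_s|^2\le e^{-\sigma^2t^2/(4\ell+2)}+Ce^{vt-\ell}+\frac{8\ell+2}{M}.\tag{S9}
$$

For $t\ge1$, choose $\ell=\lceil(v+1)t\rceil$. Insert Eq. (S9) into $f_x\le M^{-1}\sum_s|\mathcal C_s|$, using the Cauchy–Schwarz inequality for $|s|>2\ell$ and $|\mathcal C_s|\le1$ otherwise. This proves Eq. (4). For $t<1$ that bound is trivial.

For Eq. (5), note that $\langle H_J\rangle$ can change by at most $2|J|$ per site, and $\langle N_j\rangle$ by at most $L^2$. Energy conservation gives

$$
\sup_t\varepsilon(t)\le\varepsilon_0+2|J|+M^{-1}\sum_j|V_j|.
$$

Now use $\mathbb E|V_j|\le\sigma$ and Eq. (3) with $q=2\pi/L$.

## S3. Continuum pancakes

Let each pancake be a two-dimensional torus, with its Fock space restricted to $N_j\le N_{\max}$. Its Hamiltonian consists of the kinetic energy and a continuous pair potential $u$ with nonnegative Fourier coefficients. The tunnelling is $J\int(p^\dagger_{j+1}p_j+{\rm h.c.})$, projected onto the restricted space.

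Regard each pancake as one site of a chain. The bond terms have norm at most $2|J|N_{\max}$, and $\|\int p_l^\dagger p_j\|\le N_{\max}$. Section S2 then applies with $c_{j,s}=\langle\int p^\dagger_{j+s}p_j\rangle/(2\bar n)$, and gives Eq. (4) with the stated dependence of the constants.

Initially every atom occupies the uniform in-plane orbital, and each $N_j$ has mean $\bar n$ and variance at most $\bar n$. A coherent state truncated at the cap has these properties. With $\bar u$ the spatial mean of $u$, the initial interaction energy is

$$
\tfrac12\bar u\sum_j\langle N_j(N_j-1)\rangle\le\tfrac12\bar uM\bar n^2.
$$

Positive definiteness bounds the interaction in pancake $j$ from below by $\frac12\bar uN_j^2-\frac12u(0)N_j$. By convexity and number conservation, the interaction energy can therefore fall by at most $u(0)/2$ per atom.

The tunnelling energy can fall by at most $4|J|$ per atom. The offset energy can fall by at most $(N_{\max}/\bar n)M^{-1}\sum_j|V_j|$ per atom. The kinetic energy per atom starts at zero and is always at least $\Delta(1-f_\parallel)$. Energy conservation now gives Eq. (6).

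## S4. Effective Hamiltonian in the staircase potential

Write $H=\Omega Q+W$, where $W=H_\parallel+H_J$ and $\Omega Q=\sum_jV_jN_j$.

The terms of degree 1 are the in-plane bond terms and the individual directed interlayer hops. A term of degree $d$ is a multiple of an iterated commutator of $d$ such terms, each commutator being taken between overlapping supports. It has a connected support of at most $d+1$ sites. It moves a net number $m_j$ of atoms from layer $j$ to layer $j+1$. The vector $m$ is supported on at most $d$ consecutive indices and has $\sum_j|m_j|\le d$. Such a term $B$ obeys

$$
[Q,B]=(m\cdot k)B,\qquad[P_j,B]=m_jB.\tag{S10}
$$

We call it resonant if $m\cdot k=0$.

For a sum $B_d$ of terms of degree $d$, let $\|B_d\|_{\rm loc}$ be the maximum over sites of the summed norms of the terms containing that site. Then $\|B_d\|\le ML^2\|B_d\|_{\rm loc}$, $\|W\|_{\rm loc}\le6$ and $\|H_J\|_{\rm loc}\le4|J|$. Counting overlaps gives

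$$
\|[B_d,B'_{d'}]\|_{\rm loc}\le2(d+d'+2)\|B_d\|_{\rm loc}\|B'_{d'}\|_{\rm loc}\le4(d+d')\|B_d\|_{\rm loc}\|B'_{d'}\|_{\rm loc}.\tag{S11}
$$

For a sum of mixed degree, define $|B|_z=\sum_dz^d\|B_d\|_{\rm loc}$.

*Construction.* Fix an order $\nu\ge1$ such that $z_\nu\equiv\Omega/(256\nu)\ge e$. Let $X=X_1+\dots+X_\nu$ be a Hermitian sum of nonresonant terms. Obtain $S$ by dividing each of its terms by $-\Omega\,m\cdot k$. Then $S$ is anti-Hermitian, $[S,\Omega Q]=X$ and $|S|_z\le|X|_z/\Omega$. Moreover,

$$
e^SHe^{-S}=\Omega Q+W+X+G,\qquad
G=\sum_{i\ge1}\Big[\frac{{\rm ad}_S^iW}{i!}+\frac{{\rm ad}_S^iX}{(i+1)!}\Big].\tag{S12}
$$

The component $G_d$ involves only $X_1,\dots,X_{d-1}$. We can therefore set $X_1=-H_J$ and, for $2\le d\le\nu$, take $X_d$ to be minus the nonresonant part of $G_d$. This choice preserves Hermiticity and gives

$$
e^SHe^{-S}=\Omega Q+H_\parallel+D+R.\tag{S13}
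$$

Here $D$ contains the resonant terms of $G_2,\dots,G_\nu$, and $R=\sum_{d>\nu}G_d$.

*Bounds.* Put $z=z_\nu$, $x=|X|_z$ and $\mu=4\nu x/\Omega$. After $i$ commutators with $S$, an operator of degree at most $\nu$ has degree at most $(i+1)\nu$. Equation (S11) then gives $|{\rm ad}_S^iB|_z\le(i+1)!\,\mu^i|B|_z$, so

$$
|G|_z\le6z\big[(1-\mu)^{-2}-1\big]+\frac{x\mu}{1-\mu}.
$$

If $x\le8|J|z$, then $\mu\le|J|/8$ and

$$
|G|_z\le24\mu z\le4|J|z.\tag{S14}
$$

Since $|X_1|_z\le4|J|z$, applying Eq. (S14) to $X_1+\dots+X_{d-1}$ shows that $|X_1+\dots+X_d|_z\le8|J|z$. By induction, Eq. (S14) holds for the full $X$. Because $z>1$, the series converge absolutely.

For $d\le\nu$, the components $X_d$ and $G_d$ do not depend on $\nu$. We may thus bound them using the construction of order $d$, which gives

$$
\|X_d\|_{\rm loc}\le8|J|z_d^{1-d},\qquad\|G_d\|_{\rm loc}\le4|J|z_d^{1-d}.
$$

For $d>\nu$, Eq. (S14) gives $\|G_d\|_{\rm loc}\le4|J|z_\nu^{1-d}$. Using $z_d\ge e$ for $d\le\nu$, we obtain

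$$
\sum_dd\,\big(\|S_d\|_{\rm loc}+\|D_d\|_{\rm loc}\big)\le\frac{C|J|}{\Omega},\qquad
\sum_dd\,\|R_d\|_{\rm loc}\le C|J|\,\nu z_\nu^{-\nu}.\tag{S15}
$$

Finally, let $B$ commute with $\Omega Q+H_\parallel+D$. Each of the two changes of frame costs at most $\|[S,B]\|$, and in the new frame only $R$ moves $B$. Hence

$$
\|B(t)-B\|\le2\|[S,B]\|+t\,\|[R,B]\|.\tag{S16}
$$

## S5. Lifetime of the sliding phase in the staircase potential

*Existence of the staircase.* The number of integer vectors $m\in\mathbb Z^n$ with $\sum_i|m_i|\le n$ is at most

$$
2^n\sum_{m\in\mathbb Z^n}2^{-\sum_i|m_i|}=6^n.
$$

Each vector with $m_0\ne0$ excludes at most one value of $k_j$ in Eq. (9). At least $2\Omega-6^n=\Omega$ values remain.

*In-plane energy.* Take $\nu=\lfloor\Omega/700\rfloor$, so that $z_\nu\ge e$. The operator $B=H_\parallel+D$ commutes with $Q$. Equations (S11), (S15) and (S16) give

$$
\frac{\|H_\parallel(t)-H_\parallel\|}{ML^2}\le C|J|\Big(\frac1\Omega+te^{-c\Omega}\Big).\tag{S17}
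$$

The quantity $\Omega\tau_ne^{-c\Omega}$ is bounded uniformly in $n$, so Eq. (11) follows.

*Layer populations.* Now take $\nu=n$, for which $z_n\ge e$ when $n\ge5$. By Eq. (9), every resonant term of degree at most $n$ has $m=0$. Thus $D$ commutes with every $N_j$, and Eq. (S16) applies to $B=P_j$.

A term with $m_j\neq0$ contains a site of layer $j$, and $|m_j|$ is at most its degree. Equations (S10) and (S15) therefore give

$$
\frac{\|P_j(t)-P_j\|}{L^2}\le C|J|\Big(\frac1\Omega+t\,nz_n^{-n}\Big).\tag{S18}
$$

For $t\le\tau_n=z_n^n/(n\Omega)$, this is Eq. (12).

*Interlayer coherence.* Put $\omega_j=k_j+\dots+k_{j+s-1}$. The Heisenberg equation gives $|\dot c_{j,s}-i\Omega\omega_jc_{j,s}|\le24$. For $0\le t'\le2\pi/\Omega$, it follows that

$$
\mathcal C_s(t+t')=\frac2M\sum_je^{i\Omega\omega_jt'}c_{j,s}(t)+O(1/\Omega).
$$

By Parseval's identity and $|c_{j,s}|\le1/2$, the mean square of the first term over this period is at most $M^{-2}\#\{(j,j'):\omega_j=\omega_{j'}\}$.

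For $j<j'$, the variable $k_{j'+s-1}$ enters $\omega_{j'}-\omega_j$ with coefficient 1, and all the other variables were chosen earlier. Given those, it is uniform on at least $\Omega$ values. Hence $\omega_j=\omega_{j'}$ has probability at most $1/\Omega$. The expected mean square is at most $1/M+1/\Omega$, which proves Eq. (13).

*Infinite lifetime.* Equations (S17) and (S18) are operator bounds, so the errors of successive stages add. Stage $n$ contributes at most $C|J|6^{-n}$ to each, and the sum over $n\ge n_0$ is at most $C|J|6^{-n_0}$. The proof of Eq. (13) holds for any state at the start of the averaging period, so it applies within every stage.

During stage $n>n_0$ we have $t\ge\tau_{n-1}$, where $\ln\tau_{n-1}=(1+o(1))n^2\ln6$. The steps are at most $F=2\cdot36^n$, which gives Eq. (14). Since $\sum_n\tau_n=\infty$, the stages cover all times.
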